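\documentclass[11pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{On the replacement of linear sets in Desarguesian planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\oK}{{\overline K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\PG}{PG}
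\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a set of $\delta$ directions of $\AG(2,N)$, $N=p^n$. We study the affine planes containing all lines of $\AG(2,N)$ whose direction is not in $R$. For $\delta\le N/4$ we prove that there is such a plane other than $\AG(2,N)$ if and only if $R$ contains a maximum scattered linear set.

For $\delta\le c_0N/\tau(n)^2$, where $c_0>0$ is an absolute constant and $\tau(n)$ is the number of divisors of $n$, we describe all these planes. Each of them arises from a generalized Andr\'e plane, or from a derived one, by replacing pairwise disjoint maximum scattered linear sets. There is no restriction on $p$ or $n$, and for $\delta$ close to $N/2$ the statement is false. The main tool is a bound for the intersection of two linear sets defined over arbitrary subfields.
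\end{abstract}

\section{Introduction}

Let $K=\F_N$, where $N=p^n$ and $p$ is a prime, and let $V=K^2$. The one-dimensional $K$-subspaces of $V$ form the Desarguesian spread $\cD$. We regard them as the points of $\PG(1,N)=K\cup\{\infty\}$, where $z$ stands for $\la(1,z)\ra$, and as the directions of $\AG(2,N)$. Throughout, $\tau=\tau(n)$ is the number of divisors of $n$. If $N$ is a square, then $F$ denotes the subfield of order $\sqrt N$.

For $R\subseteq\cD$, the lines of $\AG(2,N)$ whose direction is not in $R$ form a \emph{Desarguesian net} $\cN_R$ of \emph{deficiency} $\delta=|R|$. A \emph{completion} of $\cN_R$ is an affine plane with point set $V$ containing all lines of $\cN_R$. The net of the remaining lines is called \emph{replaceable} if $\AG(2,N)$ is not the only completion. Net replacement is a classical source of non-Desarguesian planes, and the study of the nets to which it applies goes back to Bruck \cite{Br1963}, Ostrom \cite{Os1964} and Bruen \cite{Br1971}. The following holds for arbitrary nets.

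\begin{theorem}[\cite{Br1963,Os1964}]
A net of order $N$ and deficiency $0<\delta<\sqrt N+1$ has at most one completion. If $\delta=\sqrt N+1$, then it has at most two, and these are related by derivation.
\end{theorem}

Further replacements are provided by linear sets.

\begin{definition}
A \emph{transversal} is a subgroup $W\notin\cD$ of $(V,+)$ of order $N$. Its \emph{type} is the order $s$ of the field $\{\lambda\in K\colon\lambda W\subseteq W\}$, and its \emph{rank} is $m=\dim_{\F_s}W\ge2$. It defines the \emph{linear set} $L_W=\{P\in\cD\colon P\cap W\ne0\}$, in which $P$ has \emph{weight} $\dim_{\F_s}(P\cap W)$. If all points of $L_W$ have weight one, then $W$ is \emph{scattered} and $L_W$ is a \emph{maximum scattered linear set}.
\end{definition}

If $W$ is scattered, then the subgroups $\lambda W$, $\lambda\in K^*$, form a partial spread covering the same vectors as $L_W$. Hence $L_W$ is replaceable; see \cite{LuPo2001,JhJo2008,CaLoZa2022}. More generally, by \emph{replacing $L_W$} we mean exchanging it for a partial spread which covers the same vectors and all of whose elements define $L_W$. These elements need not be projectively equivalent to $W$, as Csajb\'ok and Zanella showed in \cite{CsZa2016}. The subspaces defining a given linear set of maximum rank in a projective line have since been determined by Pepe \cite{Pe2024}.

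A transversal is \emph{monomial with axes} $\{P,Q\}$ if, in coordinates where $P=0$ and $Q=\infty$, it has equation $y=cx^{p^j}$, $c\ne0$, $0<j<n$. It is scattered of type $s=p^{\gcd(j,n)}$. Its linear set, said to be of \emph{pseudoregulus type}, is a coset of the kernel of the norm $K^*\to\F_s^*$. A transversal is \emph{split with axes} $\{0,\infty\}$ if it has the form $\lambda F\times\lambda'F$. The transversals of rank two are all equivalent under $\GL(2,N)$, so each of them is monomial for suitable axes. Their linear sets are the Baer sublines, and a Baer subline determines its transversal up to a scalar.

\begin{definition}
A spread of $V$ is a \emph{generalized Andr\'e spread} \cite{Fo1967} if, in suitable $K$-coordinates, it consists of $x=0$, $y=0$ and subgroups $y=cx^{p^j}$, $0\le j<n$. Suppose that for some $c\ne0$ and $j$ it contains all $y=\gamma cx^{p^j}$, $\gamma\in F^*$. These components and the two axes can be exchanged for the subgroups $\lambda F\times c\lambda^{p^j}F$, $\lambda\in K^*$. The result is a \emph{derived generalized Andr\'e spread}.
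\end{definition}

We prove that, in a wide range, nothing else is possible.

\begin{theorem}\label{mainA}
Let $\delta\le N/4$. Then every completion of $\cN_R$ is the translation plane of a spread of $V$. There is a completion other than $\AG(2,N)$ if and only if $R$ contains a maximum scattered linear set.
\end{theorem}

\begin{theorem}\label{mainB}
There is an absolute constant $c_0>0$ with the following property. If $\delta\le c_0N/\tau(n)^2$, then the spread of any completion of $\cN_R$ is obtained from a generalized Andr\'e spread or a derived generalized Andr\'e spread $\cS_0$ by replacing pairwise disjoint maximum scattered linear sets contained in $\cS_0\cap\cD$.
\end{theorem}

Here $\cS_0=\cD$ is allowed, and the linear sets may belong to different subfields. Theorem \ref{mainA} is proved in Section \ref{quarter}, and Theorem \ref{mainB} in Sections \ref{intersection}--\ref{andre}. We first comment on the statements and on the proof.

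\subsection{}

Since $\tau(n)=n^{o(1)}$, the bound in Theorem \ref{mainB} is at least $N/(\log N)^{o(1)}$. It is a constant proportion of all directions when $n$ is a product of boundedly many primes. The theorem cannot be extended to $\delta\approx N/2$. For odd $q\ge5$ and $N=q^2$, the nests of Baker and Ebert \cite{BaEb1988} are replaceable sets of $q(q+1)/2$ directions, whose new components define $q$ Baer sublines covering each of these directions twice.

The derived spreads cannot be omitted. Let $N=q^{2m}$, $m\ge3$ odd, and let $M\supseteq F^*$ be the group of elements whose norm over $\F_{q^2}$ lies in $\F_q^*$. Exchange $y=zx$ for $y=zx^{q^2}$ for all $z\in M$, and then derive; compare the Foulser--Ostrom planes in \cite{Jo2006}. The resulting spread misses only $(N-1)/(q+1)+2$ elements of $\cD$.

\subsection{}

The linear sets defined by the new components cover $R$. If one of them has a point of weight one which lies on no other, then it is scattered and is replaced on its own (Lemma \ref{isolated}). Such a point exists as soon as the linear sets meet no more often than random sets of the same sizes. Theorem \ref{bezout} shows that this is the case, up to a factor $8$, unless two linear sets are \emph{tangent} in a sense made precise there. In Section \ref{special} we find out which linear sets can be covered by tangent ones. Using this, we exclude non-scattered components in Section \ref{nonscattered}. In Section \ref{andre} we show that the remaining components have the same axes.

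\subsection{}

The intersection problem for linear sets has been studied for small ranks and for special families; see \cite{LaVa2010,ZiZu2021} and the references there. We describe a linear set by the principal minors of a Dickson matrix, as in \cite{Pe2024}, where also the equivalence problem is reduced to a question on such minors. Proposition \ref{degenerate} is close in spirit to that paper, and its proof uses Hamidoune's method of atoms \cite{Ha1996}. The factorization argument in Lemma \ref{finite} is known in the theory of principal minors, see \cite{AlVi2024}. Lemma \ref{cube} adapts the usual self-correction argument for polynomials of low degree.

\section{The polynomial of a linear set}

We need the following form of the theorem on directions.

\begin{theorem}[\cite{BBBSS1999,Ba2003}]\label{directions}
Let $U\ni0$ be a set of $N$ points of $\AG(2,N)$ which is not a line and determines $d\le N/2$ directions. Let $s$ be the largest power of $p$ dividing $|U\cap\ell|$ for all lines $\ell$ with a determined direction. Then $\F_s$ is a subfield of $K$, $U$ is an $\F_s$-subspace, and $N/s+1\le d\le(N-1)/(s-1)$.
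\end{theorem}

From now on only transversals of type $s\ge4$ are considered. For such a $W$, Theorem \ref{directions} shows that $L_W$ has a point of weight one and that
\begin{equation}\label{size}
N/s<|L_W|\le(N-1)/(s-1).
\end{equation}
In particular, $L_W$ determines $s$.

Choose coordinates with $\infty\notin L_W$. Then $W$ is the graph of a polynomial $f(x)=\sum_{i\in\Z_m}a_ix^{s^i}$ with Dickson matrix $D=(a_{j-i}^{s^i})_{i,j\in\Z_m}$. Put
\[A_W=\det\bigl(\diag(X_0,\ldots,X_{m-1})-D\bigr).\]
This polynomial has degree one in each variable. Let $\widetilde W\subset(\oK^2)^m$ be the $\oK$-span of the vectors $(w,w^s,\ldots,w^{s^{m-1}})$, $w\in W$. The hypersurface $A_W=0$ of $\PG(1,\oK)^m$ consists of the tuples $(P_i)$ with $\widetilde W\cap\bigoplus P_i\ne0$. Thus it is defined in any coordinates, and $g\in\GL(2,N)$ acts on it through the conjugates of $g$. The polynomial adjoint to $f$ has Dickson matrix $D^T$. Its graph is $W^\perp$, the orthogonal complement for the form $\mathrm{Tr}_{K/\F_p}(xy'-x'y)$. So $A_{W^\perp}=A_W$.

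\begin{proposition}\label{basic}
Let $\theta=(s^{m-1}-1)/(s-1)\le 2N/s^2$, and for $z\in K$ let $\bar z=(z,z^s,\ldots,z^{s^{m-1}})$.
\begin{enumerate}[(i)]
\item $z\in L_W$ if and only if $A_W(\bar z)=0$. If $z$ has weight one, then no partial derivative of $A_W$ vanishes at $\bar z$. If the weight is larger, then all of them vanish.
\item $A_W$ is irreducible over $\oK$.
\item At most $\theta$ points of $L_W$ have weight greater than one.
\item If $W'$ has type $s$, $\infty\notin L_{W'}$ and $A_{W'}\ne A_W$, then $|L_W\cap L_{W'}|\le2\theta$.
\end{enumerate}
\end{proposition}
\begin{proof}
The matrix $\diag(\bar z)-D$ is the Dickson matrix of $zx-f(x)$, so its corank is the weight of $z$. If this is one, then both kernels of the matrix are spanned by vectors of the form $\bar u$, $u\in K^*$, and the adjugate has no zero entry. This gives (i). The factors in a proper factorization of $A_W$ would involve disjoint sets of variables. Then some partial derivative would vanish at each zero of $A_W$, contrary to (i). For (iii), note that $\partial_{m-1}A_W(\bar z)$ is a polynomial of degree $\theta$ in $z$. In (iv), the resultant of $A_W$ and $A_{W'}$ with respect to $X_{m-1}$ is non-zero by (ii), and has degree at most $2<s$ in each variable. Substituting $\bar z$ gives a non-zero polynomial in $z$ of degree at most $2\theta$.
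\end{proof}

As $2\theta<N/s$, the set $L_W$ determines $A_W$, and hence its points of weight one. A \emph{head} of $W$ is a point $z\in L_W$ such that $A_W$ has multiplicity greater than $m/2$ at $\bar z$. A point of weight greater than $m/2$ is a head. There is at most one head, since if $0$ and $\infty$ were heads, every monomial of $A_W$ would have degree both greater and less than $m/2$.

\section{\texorpdfstring{Nets of deficiency at most $N/4$}{Nets of deficiency at most N/4}}\label{quarter}

Let $\delta\le N/4$ and consider a completion of $\cN_R$. A line not in $\cN_R$ determines only directions in $R$. By Theorem \ref{directions}, every line is therefore a coset of a subgroup of order $N$. The lines through $0$ form a spread $\cS$. A line $v+W$ meets all but one of the elements of $\cS$ in exactly one point. Hence $W$ meets these trivially, and equals the remaining one. So the completion is the translation plane of $\cS$.

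We may shrink $R$ and assume $R=\cD\setminus\cS$. The $\delta$ elements of $\cS\setminus\cD$ are called \emph{new components}. Let $\cL$ be the set of their linear sets, whose elements we call \emph{members}. By Theorem \ref{directions}, each member has type $s>N/\delta\ge4$.

\begin{lemma}\label{count}
There are fewer than $\lfloor s/2\rfloor$, and at most $2s\delta/N$, members of type $s$. For $\sigma\ge5$, at most $25\delta/(6\sigma)$ new components are non-scattered and of type at least $\sigma$.
\end{lemma}
\begin{proof}
By \eqref{size} and Proposition \ref{basic}(iv), $k\ge1$ members of type $s$ cover more than
\[\frac{kN}{s}-\binom k2\frac{2N}{s(s-1)}=\frac{k(s-k)}{s(s-1)}\,N\]
points. This exceeds $N/4$ for $k=\lfloor s/2\rfloor$, and exceeds $kN/(2s)$ for smaller $k$. The first assertion follows. A member with a point of weight greater than one is defined by at most $(N-1)/(s^2-1)$ components. Thus at most $2s\delta/(s^2-1)\le25\delta/(12s)$ non-scattered components have type $s$. Now sum over the powers $s\ge\sigma$ of $p$.
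\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
If $\cS\ne\cD$, then by Lemma \ref{count} at most $5\delta/6$ new components are non-scattered. So some member is a maximum scattered linear set. The converse was recalled in the introduction.
\end{proof}

A member is \emph{isolated} if it is scattered and meets no other member.

\begin{lemma}\label{isolated}
If a member $L$ has a point $P$ of weight one lying on no other member, then $L$ is isolated.
\end{lemma}
\begin{proof}
Let $s$ be the type of $L$. The components defining $L$ cover $P$, so there are $(N-1)/(s-1)$ of them. Each contains at least $s-1$ non-zero vectors of any $Q\in L$. Hence each contains exactly $s-1$, and together they cover $Q$.
\end{proof}

\begin{corollary}\label{prime}
Let $N=q^\ell$, $\ell$ prime, and let $\cS$ be a spread of $\F_q$-subspaces with $|\cD\setminus\cS|\le N/4$. Then $\cS$ arises from $\cD$ by replacing pairwise disjoint maximum scattered linear sets.
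\end{corollary}
\begin{proof}
All members have type $q$, and there are at most $q/2-1$ of them. On a given member, at most $\theta+2\theta(q/2-2)<N/q$ points have weight greater than one or lie on another member. Lemma \ref{isolated} applies.
\end{proof}

\section{Linear sets over different subfields}\label{intersection}

Let $W$ and $W'$ be transversals of types $s=q^a$ and $s'=q^b$, where $\gcd(a,b)=1$. Write $N=q^h$, $h=abr$. The ranks of $W$ and $W'$ are $br$ and $ar$. Take variables $X_i$, $i\in\Z_h$. A \emph{row} is a residue class of indices modulo $a$, a \emph{column} is a class modulo $b$, and a \emph{cell} is the intersection of a row and a column. Every cell has $r$ elements.

Let $A_j$, $j\in\Z_a$, be obtained from $A_W(X_j,X_{j+a},X_{j+2a},\ldots)$ by raising the coefficients to the power $q^j$. It is a polynomial in the variables of row $j$. In the same way $A_{W'}$ gives a polynomial $B_k$ for each column $k\in\Z_b$. In this section $\bar z=(z^{q^i})_{i\in\Z_h}$. If $z\in L_W\cap L_{W'}$, then all $a+b$ polynomials vanish at $\bar z$. We call $z$ a \emph{simple common point} if it has weight one in both sets. In this case each polynomial has non-zero partial derivatives at $\bar z$ in all its variables.

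\begin{definition}
$W$ and $W'$ are \emph{tangent} if they have a simple common point $z$ such that, in a Zariski neighbourhood of $\bar z$, each of the equations $A_j=0$, $B_k=0$ follows from the others. If so, $W'$ is \emph{nested} in $W$ when $\F_s\subseteq\F_{s'}$, and \emph{properly nested} when moreover $s\ne s'$. Tangent transversals are \emph{skew} if neither is nested in the other.
\end{definition}

These notions depend only on the two linear sets, and not on the coordinates.

\begin{theorem}\label{bezout}
If $L_W$ and $L_{W'}$ have a simple common point, then $|L_W\cap L_{W'}|\le4qN/(ss')$. If moreover they are not tangent, then
\[|L_W\cap L_{W'}|\le 8N/(ss').\]
\end{theorem}
\begin{proof}
By \eqref{size} we may assume that $\infty$ lies in neither set. Let $z_0$ be a simple common point. Consider the graph whose vertices are the rows and the columns, with an edge joining the row and the column of $i$ for each $i=0,-1,\ldots,-(a+b-2)$. A word of length $a+b-1$ with coprime periods $a$ and $b$ is constant \cite{FiWi1965}. So the graph is connected, and hence a tree.

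Attach to each vertex its polynomial. Suppose that a leaf carries $G'=\alpha X_i+\beta$, where $i\ne0$ is its edge, and that its neighbour carries $G''=\gamma X_i+\varepsilon$. Delete the leaf and replace $G''$ by
\[\alpha G''-\gamma G'=\alpha\varepsilon-\beta\gamma.\]
This polynomial does not involve $X_i$. At $\bar z_0$ it vanishes, and its partial derivatives in the remaining edge variables of the neighbour are those of $G''$ multiplied by $\alpha(\bar z_0)$. By induction, these derivatives and all multipliers $\alpha,\gamma$ are non-zero at $\bar z_0$. We continue until only the edge $0$ is left, with polynomials $G_1$ and $G_2$. A last step of the same kind eliminates $X_0$ and gives a polynomial $G$.

Let $g=h-a-b+1$. Then $G_1$ involves only $X_0,\ldots,X_g$, and $G$ only $X_1,\ldots,X_g$. Every step is bilinear, and each variable occurs in two of the original polynomials. So $G_1$ and $G$ have degree at most two in each variable. Both vanish at $\bar z$ for all $z\in L_W\cap L_{W'}$.

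The derivative of the polynomial $z\mapsto G_1(\bar z)$ at $z_0$ is $\partial_0G_1(\bar z_0)\ne0$. Its degree is at most $2(q^{g+1}-1)/(q-1)\le4q^g=4qN/(ss')$. This proves the first bound, and the second one for $q=2$.

The polynomial $G$ is a combination of the $A_j$ and $B_k$ with coefficients not vanishing at $\bar z_0$. If $G=0$, then $W$ and $W'$ are tangent. If $G\ne0$ and $q>2$, then $G(\bar z)$ is a non-zero polynomial in $z^q$ of degree at most $2(q^g-1)/(q-1)\le3N/(ss')$.
\end{proof}

Suppose that $W$ and $W'$ are tangent, with $z$ as in the definition. Since every row meets every column, a non-trivial linear relation among the $a+b$ differentials at $\bar z$ has all coefficients non-zero. So the common zero set is smooth at $\bar z$, of codimension $a+b-1$. Let $\cX$ be its irreducible component through $\bar z$. After a rescaling of the coordinates, the tangent space of $\cX$ at $\bar z$ consists of the vectors whose row sums and column sums are all zero. The entries of one column can be used to correct the row sums, and vice versa. It follows that
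\begin{equation}\label{dominant}
\parbox{0.85\textwidth}{$\cX$ projects dominantly onto the product of any $b-1$ of the hypersurfaces $B_k=0$, and onto the product of any $a-1$ of the hypersurfaces $A_j=0$.}
\end{equation}

\begin{definition}
For distinct $i,i',j,j'\in\Z_m$, let $C(i,i';j,j')$ be the $4\times4$ coefficient matrix of $A_W$ with rows indexed by $1,X_i,X_{i'},X_iX_{i'}$ and columns by $1,X_j,X_{j'},X_jX_{j'}$. Its entries are polynomials in the other variables. We call $W$ \emph{degenerate} if one of these matrices has rank at most two.
\end{definition}

Fix values for the other variables, and suppose that $A_W$ then vanishes on the product of two graphs of projectivities, one in $(X_i,X_{i'})$ and one in $(X_j,X_{j'})$. Along each graph the vectors formed by the four monomials span a space of dimension three. Hence $C(i,i';j,j')$ has rank at most two at these values. We use this twice in the next proof.

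\begin{proposition}\label{tangent}
\begin{enumerate}[(i)]
\item If $W'$ is nested in $W$, then $L_{W'}\subseteq L_W$. A point of $L_{W'}$ of weight one in $L_W$ has weight one in $L_{W'}$, and together with $W$ and $s'$ it determines $L_{W'}$.
\item If $W$ is non-degenerate or of prime rank, then the linear sets properly nested in it cover at most $\tau N/s^2$ of its points of weight one.
\item If $W$ and $W'$ are skew, of ranks at least $4$ and at least $3$ respectively, then $W$ is degenerate.
\item If $W$ and $W'$ are skew and $W'$ has rank two, then $W$ has odd rank, $s=q^2$, and $|L_W\cap L_{W'}|\le4\sqrt{N/s}$. The Baer involution of $L_{W'}$ preserves $L_W$. If $W$ has a head, then it lies on $L_{W'}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Here $a=1$. The product of the hypersurfaces $B_k=0$ is irreducible, so $A_0$ vanishes on it. This gives the inclusion. Let $z\in L_{W'}$ have weight one in $L_W$, and substitute in $A_0$ the coordinates of $\bar z$ outside column $0$. The result has non-zero partial derivatives at $\bar z$ and is divisible by $B_0$, so it is a constant multiple of $B_0$.

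(ii) There is nothing to prove if the rank is prime. Otherwise fix $s'=s^b$, $b>1$; note that $r\ge2$. At a point $z$ as in (i), vary $X_0,X_b$ subject to $B_0=0$, and $X_1,X_{b+1}$ subject to $B_1=0$. We see that $C(0,b;1,b+1)$ has rank at most two at $\bar z$. Some minor of order three of this matrix is a non-zero polynomial in $X_2,\ldots,X_{m-1}$, of degree at most $3<s$ in each variable. It vanishes at $\bar z$ for at most $3(s^{m-2}-1)/(s-1)\le N/s^2$ values of $z$. There are at most $\tau$ choices for $b$.

(iii) Let $\xi$ be a general point of $\cX$. If $r\ge2$, vary two coordinates of $\xi$ in the cell $(0,0)$ subject to $B_0=0$, and two in the cell $(0,1)$ subject to $B_1=0$. If $r=1$, then $a\ge3$ and $b\ge4$. In this case vary the four coordinates in rows $0,1$ and columns $0,1$ subject to $B_0=B_1=A_1=0$, and the four in rows $0,2$ and columns $2,3$ subject to $B_2=B_3=A_2=0$. Either way we get a product of two irreducible curves through $\xi$ on which all equations other than $A_0=0$ hold. So $A_0=0$ holds as well. Each curve projects to the graph of a projectivity in two variables of row $0$. The corresponding matrix $C$ thus has rank at most two at $\xi$, and by \eqref{dominant} it does so identically.

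(iv) Now $a=2$, $r=1$, and $b=m$ is odd. The bound is that of Theorem \ref{bezout}. Write $L_{W'}=\{z\colon z^{\sqrt N}=\gamma(z)\}$ for a projectivity $\gamma$. The column equations read $X_{i+m}=\gamma^{q^i}(X_i)$, $i$ even. By \eqref{dominant} they map the hypersurface $A_0=0$ into $A_1=0$. Hence $z\in L_W$ implies $\gamma(z)^{\sqrt N}\in L_W$, that is, the involution preserves $L_W$. It fixes the head, which is determined by $L_W$.
\end{proof}

\section{Linear sets with many tangent sets}\label{special}

A transversal $W$ of type $s$ is \emph{thin} if it lies in an $\F_t$-subspace of order $Nt$, for some field $\F_s\subsetneq\F_t\subsetneq K$. Then $W\cap\lambda W\ne0$ for $\lambda\in\F_t\setminus\F_s$, so neither $W$ nor $W^\perp$ is scattered. A \emph{club} is a transversal of rank $m\ge3$ with a point of weight $m-1$.

\begin{theorem}[\cite{HaLo1984}, see also \cite{Mu2000}]\label{mixed}
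Let $Q$ be a $k\times k$ matrix over a field, and let $Y$ be a $k\times k$ matrix whose non-zero entries are distinct indeterminates. If $Q+Y$ is singular, then there are sets $I$ of rows and $J$ of columns with $Y[I,J]=0$ and $\rk Q[I,J]<|I|+|J|-k$.
\end{theorem}

\begin{proposition}\label{degenerate}
Let $W$ be degenerate or of rank three. Then $W$ is monomial, or $W$ is a club of prime rank, or one of $W$, $W^\perp$ is thin. In particular, if $W$ is scattered, then it is monomial.
\end{proposition}
\begin{proof}
Let $Y_i\subseteq K^m$ be spanned by the $i$-th unit vector and the $i$-th row of $D$. For $S\subseteq\Z_m$ put
\[\rho(S)=\rk D[S,\Z_m\setminus S]=\dim\sum_{i\in S}Y_i-|S|.\]
This function is submodular and invariant under translation. Since $A_W$ is irreducible, $\rho(S)\ge1$ for $\emptyset\ne S\ne\Z_m$. Call $S$ a \emph{cut} if $2\le|S|\le m-2$ and $\rho(S)=1$.

First we show that a degenerate $W$ has a cut. Let $C(i,i';j,j')$ have rank at most two, and let $O$ be the set of the other indices. Over the field $K(X_o\colon o\in O)$, the Schur complement of the block $O$ in $\diag(X)-D$ has the form $\diag(X_i,X_{i'},X_j,X_{j'})-D'$. Define $Y'_i,Y'_{i'},Y'_j,Y'_{j'}$ from $D'$ as above. Suppose that $D'[I_0,J_0]$ is non-singular for every splitting of the four indices into pairs $I_0,J_0$. Then the four spaces are pairwise complementary. Up to signs and a common factor, $C(i,i';j,j')$ is the matrix of the wedge pairing between $Y'_i\wedge Y'_{i'}$ and $Y'_j\wedge Y'_{j'}$. These have dimension four in a space of dimension six. As the rank is at most two, the former contains the orthogonal complement of the latter, and so it contains $\bigwedge^2Y'_j$. But it is orthogonal to $\bigwedge^2Y'_i$. Thus $Y'_i\cap Y'_j\ne0$, a contradiction.

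So for some splitting the submatrix of $\diag(X)-D$ with rows $I_0\cup O$ and columns $J_0\cup O$ is singular. Theorem \ref{mixed} gives disjoint sets $I\subseteq I_0\cup O$ and $J\subseteq J_0\cup O$ with $\rk D[I,J]\le|I|+|J|-m+1$. This inequality persists when indices are added. Add $J_0$ to $J$, and all other unused indices to $I$. Then $I$ is a cut.

Take a smallest cut $S$ among those of $W$ and $W^\perp$. Passing to $W^\perp$ complements the cuts and does not affect the assertion. So we may assume that $S$ is a cut of $W$, and $|S|\le m/2$. By submodularity and minimality,
\begin{equation}\label{atom}
\rho(S')=1,\quad |S\cap S'|\ge2,\quad S\cup S'\ne\Z_m\quad\Longrightarrow\quad S\subseteq S'.
\end{equation}
Hence distinct translates of $S$ share at most one element.

Suppose that $S$ has a non-trivial stabilizer in $\Z_m$. Then its translates are equal or disjoint, and we may take $S=d\Z_m$, $1<d<m$. Put $t=s^d$. The space $\sum_{i\in S}Y_i$ is the space of restrictions to $W$ of the $\F_t$-linear maps $V\to K$. So the $\F_t$-span of $W$ has dimension $m/d+1$, and $W$ is thin.

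Suppose next that the stabilizer is trivial and that $S$ has three distinct elements $u,v,w$. Then $m\ge|S|(|S|-1)+1$. The sets $S+u$, $S+v$, $S+w$ meet pairwise in the distinct elements $u+v$, $u+w$, $v+w$. By submodularity $S'=(S+v)\cup(S+w)$ has $\rho(S')=1$. It meets $S+u$ in exactly two elements, and the union has $3|S|-3<m$ elements. This contradicts \eqref{atom} for $S+u$.

There remains the case $|S|=2$, in which $Y_0\cap Y_k\ne0$ for some $k\ne0$. This also holds whenever $m=3$. Then there are non-zero $K$-linear forms $\varphi,\psi$ on $V$ with $\varphi(w)=\psi(w)^{s^k}$ for all $w\in W$. If they are independent, then $W$ is monomial. Otherwise $\psi(W)\subseteq c\F_t$ for some $c\ne0$, where $t=s^{\gcd(k,m)}<N$. So $W\subseteq\psi^{-1}(c\F_{t'})$ for every subfield $\F_{t'}\supseteq\F_t$. Hence $W$ is thin if $m$ is composite, and a club if $m$ is prime.
\end{proof}

\begin{lemma}\label{finite}
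Up to conjugation by diagonal matrices, only finitely many matrices $D'$ over $\oK$ satisfy $\det(\diag(X)-D')=A_W$. Up to scalars, at most $4^m$ transversals define $L_W$.
\end{lemma}
\begin{proof}
Let $(\Delta_{ij})$ be the adjugate of $\diag(X)-D'$. By Jacobi's identity,
\[\Delta_{ij}\Delta_{ji}=\partial_iA_W\,\partial_jA_W-A_W\,\partial_i\partial_jA_W.\]
The right-hand side has degree less than $2m$, and it is non-zero as $A_W$ is irreducible. So there are at most $4^m$ possibilities for $\Delta_{ij}$, up to a constant. At a general zero $\xi$ of $A_W$, the solution $u$ of $D'u=\diag(\xi)u$ satisfies $u_i/u_{i+1}=\Delta_{i,i+1}(\xi)/\partial_{i+1}A_W(\xi)$. These solutions form a dense subset of $\oK^m$, because $\xi$ is a rational function of $u$. Therefore, if two matrices have proportional $\Delta_{i,i+1}$ for every $i$, then their solutions differ by a constant diagonal matrix, which conjugates one into the other.

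For Dickson matrices, all $\Delta_{i,i+1}$ are determined by $\Delta_{01}$. Comparing the solutions at a point of weight one, we see that the diagonal matrix can be taken to be $\diag(\lambda,\lambda^s,\ldots)$ with $\lambda\in K^*$. The transversals then differ by the scalar $\lambda$.
\end{proof}

\begin{lemma}\label{torus}
In arbitrary coordinates, each of the following conditions implies that $W$ is monomial with axes $\{0,\infty\}$.
\begin{enumerate}[(i)]
\item For every $\alpha\in K$ there is $\beta\in K$ with $\diag(\alpha,\beta)W\subseteq W$.
\item For some $i\ne j$ and all $\zeta\in\oK^*$, the hypersurface $A_W=0$ is invariant under $(X_i,X_j)\mapsto(\zeta X_i,\zeta^{-1}X_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (i), $W$ projects onto the first coordinate. So it is the graph of a map $f\ne0$ with $f(\alpha x)=\beta f(x)$. Then $\alpha\mapsto\beta$ is an automorphism of $K$, and $f$ is a monomial.

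Assume (ii). The corresponding images of $\widetilde W$ have the same hypersurface. By Lemma \ref{finite} they form finitely many classes modulo scalar multiplications in the $m$ factors. Hence, for some $\zeta$ of arbitrarily large order, $\widetilde W$ is preserved by a map $(\diag(\alpha_l,\beta_l))_{l\in\Z_m}$, where $\beta_l/\alpha_l$ is $\zeta$ for $l=i$, $\zeta^{-1}$ for $l=j$, and $1$ otherwise. Let $E$ be the $\F_s$-algebra of the diagonal matrices over $K$ mapping $W$ into itself. As $\widetilde W=W\otimes_{\F_s}\oK$, our map lies in $E\otimes_{\F_s}\oK$. The two projections of $E$ are subfields of $K$, say of degrees $k$ and $k'$ over $\F_s$. Then $(\alpha_l)$ has period $k$ and $(\beta_l)$ has period $k'$. Looking at the exponents of $\zeta$, we find that $Y^m-1$ divides $(1-Y^k)(1-Y^{k'})(Y^i-Y^j)$ in $\Z[Y]$. Evaluation at a primitive complex $m$-th root of unity gives $k=m$ or $k'=m$. So (i) holds, possibly after exchanging the coordinates.
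\end{proof}

If $y=cx^{p^j}$ has rank at least three, then $x$, $x^{p^j}$, $x^{p^{2j}}$ are linearly independent maps. Comparing coefficients shows that every $K$-linear map preserving this transversal is diagonal, and there are non-scalar ones. So \emph{a monomial transversal of rank at least three has a unique pair of axes}.

\begin{proposition}\label{pseudo}
Let $W$ be monomial, of rank at least three, with axes $T$, and let $W'$ be tangent to $W$. Suppose that $W$ is not properly nested in $W'$, or that $W'$ is monomial. Then $W'$ is monomial or split with axes $T$.
\end{proposition}
\begin{proof}
Let $T=\{0,\infty\}$. The equation $A_j=0$ says that the product of the variables in row $j$ equals a non-zero constant. If $a=b=1$, then Lemma \ref{torus}(ii) applies to $W'$.

Let $b\ge2$. Denote by $\cH_k$ the set of zeros of $B_k$ with non-zero coordinates. Let $\pi$ map a point in the coordinates of column $0$ to the products over its $a$ cells, an element of $(\oK^*)^a$. Once the other columns are fixed, the row equations prescribe the value of $\pi$. If $\pi|_{\cH_0}$ were dominant, then its general fibres would have codimension $a$. By \eqref{dominant}, $\cX$ would have codimension at least $a$ in $\prod\cH_k$, whereas it has codimension $a-1$. So $\cH_0$ is the inverse image under $\pi$ of a hypersurface. If $r\ge2$, then Lemma \ref{torus}(ii) applies to two variables in one cell.

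If $r=1$, then $b\ge3$, and the $\cH_k$ are hypersurfaces of the group $(\oK^*)^a$. By \eqref{dominant}, the product set $\cH_0\cH_1\cdots\cH_{b-2}$ lies in a translate of $\cH_{b-1}^{-1}$. Hence all translates of $\cH_0$ by elements of $\cH_1$ coincide, and $\cH_0$ is a coset of a subtorus. As $B_0$ has degree one in each variable, $\cH_0$ has an equation $\prod X_i^{\pm1}=\mathrm{const}$. If two exponents agree, then Lemma \ref{torus}(ii) applies. Otherwise $a=2$ and $L_{W'}$ is a Baer subline through $0$ and $\infty$, so $W'$ is split.

Finally, let $W$ be properly nested in a monomial $W'$. By the above, with the roles exchanged, $W$ is monomial for the axes of $W'$. So these are $T$.
\end{proof}

\begin{remark}\label{four}
By Proposition \ref{pseudo}, the involution of a Baer subline tangent to a monomial transversal of rank at least three preserves its pair of axes. At most four projectivities preserve each of two distinct pairs of points. Hence at most four Baer involutions do so.
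\end{remark}

\begin{proposition}\label{baer}
Let $W$ have odd rank and type $s\ge2^{45}$. If $W$ is not monomial and has no head, then the Baer sublines tangent to it cover at most $N/s^2$ points of $L_W$.
\end{proposition}
\begin{proof}
By Proposition \ref{degenerate} we have $m\ge5$. Let $E$ be the $\F_s$-algebra of the $K$-linear maps sending $W$ into itself. If $E$ contained a map of rank one, then the weights of its kernel and its image would add up to at least $m$, giving a head. So $E$ is a field $\F_{s^k}$, $k\mid m$. If $k=m$, then $E$ is diagonalizable over $K$, and Lemma \ref{torus}(i) shows that $W$ is monomial. Thus $k\le m/3$. By Lemma \ref{finite}, at most $2\cdot4^ms^{m/3-1}$ projectivities preserve $L_W$, and the same bound holds for Baer involutions. As $m$ is odd, the tangent sublines are skew to $W$. By Proposition \ref{tangent}(iv) they cover at most $8\cdot4^ms^{m/3-1+(m-1)/2}$ points. This is at most $s^{m-2}$, because $8\cdot4^m\le8^m\le s^{m/15}\le s^{(m-3)/6}$.
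\end{proof}

\section{Non-scattered components}\label{nonscattered}

We return to the spread $\cS$, under the hypothesis of Theorem \ref{mainB}. The components defining an isolated member $L$ cover the same vectors as $L$. Exchanging them for $L$ gives a spread with smaller $\delta$ and the same other members. So it is enough to show that $\cS$ is a generalized Andr\'e spread or a derived one, assuming from now on that \emph{$\delta>0$ and no member is isolated}.

Put $\eta=\delta/N$. Then $\eta\tau^2\le c_0$, and every member has type greater than $1/\eta\ge\tau^2/c_0$. The inequalities below hold when $c_0$ is small enough; in particular, all types and $N$ are then large. Let $U$ be any transversal, of type $t$. By Lemma \ref{count} the sum of $N/s$ over all members is at most $2\tau\delta$. So Theorem \ref{bezout} gives:
\begin{equation}\label{noise}
\parbox{0.85\textwidth}{at most $16\tau\delta/t$ points are simple common points of $L_U$ and a member not tangent to it.}
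\end{equation}

Let $\sigma$ be the least type of a non-scattered new component, with $\sigma=\infty$ if there is none. By Lemma \ref{count} there are at most $5\delta/\sigma$ such components. Let $\Theta$ be the set of the points having weight greater than one in some member. By Lemma \ref{count} and Proposition \ref{basic}(iii), $|\Theta|\le8\delta/\sigma$.

\begin{lemma}\label{monomial}
Every scattered new component of type at most $\sigma$ is monomial.
\end{lemma}
\begin{proof}
Let $W$ be a counterexample of least type $s$. By Proposition \ref{degenerate} it is non-degenerate and has rank at least four. Discard from $L_W$ the points of $\Theta$, and those on a non-tangent member, on a properly nested set, or on a skew Baer subline. By \eqref{noise} and Propositions \ref{tangent} and \ref{baer}, we discard at most
\[8\delta/s+16\tau\delta/s+(\tau+1)N/s^2<N/s\]
points. Let $P$ be a remaining point, and let $W'$ be a component meeting $P$. Then $W'$ is tangent to $W$. By Proposition \ref{tangent}(iii) and the choice of $P$, it is neither skew to $W$ nor properly nested in it. If $W$ were properly nested in $W'$, then $W'$ would have type less than $s$. It would then be scattered and monomial, and Proposition \ref{pseudo} would make $W$ monomial. Hence $L_{W'}=L_W$. By Lemma \ref{isolated}, $L_W$ is isolated, a contradiction.
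\end{proof}

\begin{theorem}\label{allscattered}
All new components are scattered, and hence monomial.
\end{theorem}
\begin{proof}
Suppose that $W$ is a non-scattered new component of type $s=\sigma$. Its rank is at least three.

\emph{First assume that neither $W$ nor $W^\perp$ is thin.} By Proposition \ref{degenerate}, $W$ is non-degenerate or of prime rank. Discard points of $L_W$ as in the previous proof, except that skew Baer sublines are disregarded if $W$ has a head. At least $N/(2s)$ points remain, and they contain at least $N^2/(4s)$ non-zero vectors.

Let $W'$ be a scattered component meeting one of these points. It is tangent to $W$ and not properly nested in it. By Proposition \ref{tangent}(i), $W$ is not nested in $W'$. So they are skew. If $W'$ had rank at least three, it would be monomial by Propositions \ref{tangent}(iii) and \ref{degenerate}, and $W$ would be scattered by Proposition \ref{pseudo}. Thus $W'$ has rank two, $W$ has a head, and $W'$ meets the head. There are at most $\sqrt N+1$ such components, and each contains at most $4\sqrt{N/s}\cdot\sqrt N$ of our vectors. Adding the non-scattered components, we get
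\[\frac{N^2}{4s}\le\frac{5\delta N}{s}+\frac{8N^{3/2}}{\sqrt s}.\]
This is false, since $s\le N^{1/3}$.

\emph{Now assume that $W$ or $W^\perp$ is thin.} The spread $\{U^\perp\colon U\in\cS\}$ has the same members as $\cS$. So we may assume that $W$ lies in an $\F_t$-subspace $U$ of order $Nt$, where $\F_s\subsetneq\F_t\subsetneq K$.

Let $P\in L_W$ have weight one, and let $W\cap P=\F_sw$. Then $W+\F_tw$ is an $\F_s$-hyperplane of $U$. Its largest $\F_t$-subspace $H(P)$ has order $N$ and contains $\F_tw$. We call the spaces $H(P)$ \emph{sections}. There are at most $(t-1)/(s-1)\le2t/s$ of them. For a section $H$, the index of $H\cap W$ in $H$ is at most $t/s$. Consequently
\begin{equation}\label{small}
|W'\cap H|\le t/s\quad\mbox{and}\quad|W'\cap U|\le t\qquad\mbox{for all }W'\in\cS\setminus\{W\},
\end{equation}
and every one-dimensional $\F_t$-subspace of $H$ meets $W$ non-trivially. So if $P\in L_H$, with $P$ as above, then $H\cap P=\F_tw$ and $H=H(P)$. Therefore the sections are transversals of type $t$ with distinct linear sets, and $P$ has weight one in $L_{H(P)}$. As $|U|<N^2$, any two of these linear sets meet. In particular,
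\begin{equation}\label{axes}
\mbox{no two sections are monomial with the same axes.}
\end{equation}

Call a point $P\in L_W\setminus\Theta$ \emph{good} unless one of the following holds.
\begin{enumerate}[(a)]
\item $P$ lies on a member not tangent to $H(P)$.
\item $P$ lies on the linear set of a scattered non-monomial new component, and on a Baer subline skew to that component.
\item $H(P)$ is not monomial and has no head, and $P$ lies on a Baer subline skew to it.
\item $H(P)$ is monomial, and $P$ lies on a Baer subline skew to it and to another monomial section.
\end{enumerate}
By \eqref{noise}, (a) holds for at most $32\tau\delta/s$ points. The components in (b) have type greater than $s$ by Lemma \ref{monomial}. So by Lemma \ref{count} and Proposition \ref{baer}, (b) holds for at most $4\delta/s$ points and (c) for at most $2N/s^2$. In (d) the sections have odd rank, so $t\le N^{1/3}$. By \eqref{axes}, Remark \ref{four} and Proposition \ref{tangent}(iv), (d) holds for at most $4(2t/s)^2\cdot4\sqrt{N/t}\le64N/s^2$ points. Hence at least $N/(2s)$ points are good.

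For good $P$, call the $t-s$ vectors of $(H(P)\cap P)\setminus W$ \emph{good}. There are at least $Nt/(4s)$ good vectors, all lying in new components other than $W$. By \eqref{small}, the non-scattered components contain at most $5\delta t/s$ of them; remove these. If the sections have odd rank, remove also from each section with a head the vectors lying in a component of rank two which meets that head. These are at most $(2t/s)(\sqrt N+1)t/s\le4N^{5/6}t/s$ vectors.

We claim that no component $W'$ contains remaining good vectors of two different sections $H_1,H_2$. Otherwise $W'$ is scattered and, by (a), tangent to both. It is not $\F_t$-linear, by \eqref{small}. The sections are not nested in $W'$, by Proposition \ref{tangent}(i), since their linear sets are distinct and meet. So $W'$ is skew to both. There are three cases.

If $W'$ has rank two, then $H_1$ and $H_2$ have no head, by Proposition \ref{tangent}(iv) and the removal above. By (c) they are monomial, contrary to (d). If $W'$ is not monomial, then it is non-degenerate of rank at least four. By Proposition \ref{tangent}(iii) the sections have rank two, contrary to (b). If $W'$ is monomial of rank at least three, then by Proposition \ref{pseudo} and \eqref{axes} some $H_i$ is split with the same axes. But if $y=cx^{p^j}$ meets $\lambda F\times\lambda'F$ non-trivially, then it does so in $\sqrt N=t$ vectors, contrary to \eqref{small}.

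By the claim and \eqref{small}, at most $\delta t/s$ good vectors remain. Thus $1/4\le6\eta+4N^{-1/6}$, a contradiction. So $\sigma=\infty$, and Lemma \ref{monomial} completes the proof.
\end{proof}

\section{Components of pseudoregulus type}\label{andre}

Let $\cT$ be the set of the pairs of axes of the new components of rank at least three. These components have type at most $N^{1/3}$, so $|\cT|\le4\eta N^{1/3}$ by Lemma \ref{count}. For $T\in\cT$, let $\cA_T$ be the set of the new components which are monomial or split with axes $T$. By Theorem \ref{allscattered} and Proposition \ref{pseudo},
\begin{equation}\label{closed}
\parbox{0.85\textwidth}{every new component tangent to a monomial transversal of rank at least three with axes $T$ belongs to $\cA_T$.}
\end{equation}
Let $Z_T$ be the union of the Baer sublines whose involution preserves $T$ and another element of $\cT$. By Remark \ref{four} there are at most $16\eta N^{1/3}$ such sublines. When a single $T$ is considered we take $T=\{0,\infty\}$. For a point $z\notin T$, let $\mu_T(z)\in[0,1]$ be the proportion of its non-zero vectors covered by $\cA_T$.

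\begin{lemma}\label{cube}
If $z\in K^*\setminus Z_T$, then $\mu_T(z)\in\{0,1\}$.
\end{lemma}
\begin{proof}
Call a point \emph{stray} if it meets a new component not in $\cA_T$. At every other point of $K^*$, $\mu_T$ is $0$ or $1$.

Let $\Gamma_1,\ldots,\Gamma_k$ be the following subgroups of $K^*$: the kernel of the norm to $\F_{N^{1/\ell}}$, for each prime $\ell$ dividing the rank of an element of $\cA_T$, and $F^*$ if $N$ is a square. Then $2^k\le2\tau$. The contribution of each element of $\cA_T$ to $\mu_T$ is invariant under one of these groups. Hence, for all $g_i\in\Gamma_i$,
\begin{equation}\label{alternating}
\sum_{J\subseteq\{1,\ldots,k\}}(-1)^{|J|}\mu_T(z_J)=0,\qquad\mbox{where }z_J=z\prod_{i\in J}g_i.
\end{equation}
Choose the $g_i$ independently and uniformly at random. We show that for $J\ne\emptyset$ the point $z_J$ is stray with probability at most $32\tau\eta$.

Suppose that $J$ involves the group of an odd prime $\ell$. Given the other $g_i$, the point $z_J$ is uniform on the linear set of a monomial transversal of rank $\ell$ with axes $T$. The bound follows from \eqref{noise} and \eqref{closed}.

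Suppose that $J$ involves only the group of $\ell=2$, or only $F^*$. Then $z_J$ is uniform on $Z\setminus T$, where $Z\ni z$ is a Baer subline whose involution preserves $T$. A new component of rank two tangent to $Z$ defines $Z$, so it is in $\cA_T$. One of larger rank has axes $T$, by Remark \ref{four} and since $z\notin Z_T$. Again \eqref{noise} gives the bound.

If $J$ involves exactly these two groups, then $z_J$ is uniform on a coset of a subgroup of index at most two. It lies in $R$ with probability at most $3\eta$.

As $2\tau\cdot32\tau\eta<1$, we can choose the $g_i$ so that no $z_J$, $J\ne\emptyset$, is stray. Then \eqref{alternating} shows that $\mu_T(z)$ is an integer.
\end{proof}

\begin{lemma}\label{coset}
For each $T\in\cT$ there is a coset $M_T$ of a subgroup of $K^*$ of index at most $N^{1/6}+1$ such that $\mu_T=1$ on $M_T\setminus Z_T$. It is a union of linear sets of monomial transversals with axes $T$, all of the same rank, which is at least three.
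\end{lemma}
\begin{proof}
If some $W\in\cA_T$ has rank at least six, take $M_T=L_W$ and use Lemma \ref{cube}. So assume that all ranks in $\cA_T$ are at most five.

The linear sets of $y=cx^{p^j}$ and $y=c'x^{p^{j'}}$ meet if and only if $c/c'$ is a $(p^g-1)$-th power, where $g=\gcd(j,j',n)$. The subgroups themselves meet non-trivially if and only if $c/c'$ is a $(p^{g'}-1)$-th power, where $g'=\gcd(j-j',n)$. The ranks are the orders of $j$ and $j'$ in $\Z_n$. If they are distinct elements of $\{2,3,4,5\}$, then $g=g'$. It follows that distinct members defined by monomial components with axes $T$ are disjoint.

Let $L$ be such a member, of rank $m\ge3$ and type $s$. By \eqref{noise}, some point of $L$ lies only on members tangent to $L$. By Lemma \ref{isolated} it lies on a second member, which by \eqref{closed} is defined by a split component. This member contains $0\notin L$, so it is skew to $L$. Hence $m$ is odd and $s=q^2$. Put $M_T=LF^*$. This coset has index $q+1\le N^{1/6}+1$, and every coset of $F^*$ in it meets $L$ in $(q^m-1)/(q-1)\ge N^{1/3}$ points.

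The components defining $L$ cover the same proportion of each point of $L$, and we have just seen that it is less than one. By Lemma \ref{cube}, for each $z\in L\setminus Z_T$ the subline $zF^*\cup T$ is therefore a member. Now let $z'\in M_T\setminus Z_T$. The subline $z'F^*\cup T$ meets each of those forming $Z_T$ in at most two points. As $32\eta N^{1/3}<N^{1/3}$, it contains a point of $L\setminus Z_T$. So it is a member, whence $\mu_T(z')>0$ and $\mu_T(z')=1$.
\end{proof}

\begin{proposition}\label{one}
$\cT$ has exactly one element $T$, and all new components belong to $\cA_T$.
\end{proposition}
\begin{proof}
Suppose that $T,T'\in\cT$ are distinct, and let $i,i'\le2N^{1/6}$ be the indices of $M_T,M_{T'}$. Let $z$ and $z'$ be coordinates on $\PG(1,N)$ adapted to $T$ and $T'$. If $\chi,\chi'$ are multiplicative characters, not both trivial, then by Weil's bound \cite[Chapter 5]{LiNi1997} the sum of $\chi(z)\chi'(z')$ over the points outside $T\cup T'$ has absolute value at most $3\sqrt N$. Hence
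\[|M_T\cap M_{T'}|\ge\frac{N-3}{ii'}-3\sqrt N\ge\frac{N}{2ii'}.\]

Among the sublines forming $Z_T$, at most four have an involution preserving $T'$. The others are not tangent to the linear sets forming $M_{T'}$. If these have type $s'$, then there are $(s'-1)/i'$ of them. So by Theorem \ref{bezout} each of those other sublines meets $M_{T'}$ in at most $8\sqrt N/i'$ points. Together they contain at most $128\eta N^{5/6}/i'\le256\eta N/(ii')$ points of $M_{T'}$. The same holds with $T$ and $T'$ exchanged. Since
\[4(\sqrt N+1)+\frac{512\eta N}{ii'}<\frac{N}{2ii'},\]
some point $P$ of $M_T\cap M_{T'}$ lies outside $Z_T\cup Z_{T'}$. By Lemma \ref{coset}, a component meeting $P$ belongs to both $\cA_T$ and $\cA_{T'}$. So it has rank two, and the involution of its subline preserves $T$ and $T'$. Then $P\in Z_T$, a contradiction.

Thus $|\cT|\le1$. A new component lying in no $\cA_T$ has rank two, and by \eqref{closed} it is tangent to no member other than its own. By \eqref{noise} and Lemma \ref{isolated} that member would be isolated. So there is no such component, and $\cT\ne\emptyset$ as $\delta>0$.
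\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
Let $T=\{0,\infty\}$ be as in Proposition \ref{one}. If $\cA_T$ has no split element, then $\cS$ is a generalized Andr\'e spread. Otherwise both axes belong to $R$, and only split components meet them. So the split components are the subgroups $\lambda F\times\pi(\lambda)F$, where $\pi$ is a permutation of the cyclic group $K^*/F^*$ of order $\nu=\sqrt N+1$. All other components have an equation $y=cx^{p^j}$, $c\ne0$, $0\le j<n$.

Let $\chi$ and $\psi\ne1$ be characters of $K^*/F^*$. The sum of $\chi^{-1}(x)\psi(y)$ over $K^*\times K^*$ is zero. Its sum over the non-zero vectors of $y=cx^{p^j}$ is zero unless $\chi=\psi^{p^j}$. Hence $\sum_\lambda\chi^{-1}(\lambda)\psi(\pi(\lambda))=0$ unless $\chi=\psi^{p^j}$ for some $j$. In other words,
\begin{equation}\label{fourier}
\psi\circ\pi\mbox{ is a linear combination of the characters }\psi^{p^j},\quad 0\le j<n.
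\end{equation}

For $0<j<n$ we have $\gcd(p^j-1,\nu)\le N^{1/6}+1$. Indeed, put $g=\gcd(j,n)$. If $g$ divides $n/2$, then $\gcd(p^j-1,\nu)\le2$. Otherwise $n/g\ge3$ is odd and $\gcd(p^j-1,\nu)=p^{g/2}+1$. As $N$ is large, $2+n^4(N^{1/6}+1)<\nu$. So there is an integer $k\not\equiv0,-1\pmod\nu$ such that the $n^2$ numbers $p^i+kp^j$, $0\le i,j<n$, are distinct modulo $\nu$.

Let $\psi$ be faithful. By \eqref{fourier} we can write $\psi\circ\pi=\sum_i\alpha_i\psi^{p^i}$ and $\psi^k\circ\pi=\sum_j\beta_j\psi^{kp^j}$. Their product is $\psi^{k+1}\circ\pi$, which involves only the characters $\psi^{p^j+kp^j}$. Therefore $\alpha_i\beta_j=0$ for $i\ne j$. It follows that $\psi\circ\pi=\alpha_j\psi^{p^j}$ for a single $j$, that is, $\pi(\lambda)=c\lambda^{p^j}$ for some $c$.

The split components thus cover the same vectors as the two axes and the subgroups $y=\gamma cx^{p^j}$, $\gamma\in F^*$. Exchanging them for these gives a generalized Andr\'e spread, from which $\cS$ is derived.
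\end{proof}

\begin{remark}
By \cite[Theorem 1]{Pe2024}, if a maximum scattered linear set $L_W$ is not of pseudoregulus type, then the components replacing it are scalar multiples of $W$ or of $W^\perp$. So any classification of maximum scattered linear sets makes Theorem \ref{mainB} and Corollary \ref{prime} more explicit. For instance, for $\ell=5$ the linear sets in Corollary \ref{prime} are of pseudoregulus or of Lunardon--Polverino type, by \cite{LoPe2026}.
\end{remark}

\begin{remark}
No attempt has been made to optimize $c_0$. We do not know whether the factor $\tau(n)^2$ can be removed from Theorem \ref{mainB}.
\end{remark}

\end{document}
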